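\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Group coding with arbitrary finite groups of isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finite group of real or complex isometries yields a group code that can be decoded in polynomial time from precomputed tables of polynomial size. If the group acts on $\R^n$ and its smallest rotation has size $\kappa$, the decoder corrects all noise of length $c\min\{n^{-3/2},\kappa n^{-1/2}\}$ around a suitable unit initial vector. This order of magnitude is best possible, even for the minimum distance alone. It determines the worst case of Slepian's initial vector problem up to a constant factor.
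\end{abstract}

\maketitle

\section{Introduction}

Group codes go back to Slepian~\cite{S1,S2}, who proposed transmitting the points in the orbit of a unit vector under a finite group of orthogonal matrices. His permutation codes are decoded by sorting coordinates. A general group presents two difficulties. One must choose an initial vector whose orbit is well spread out; this is the \emph{initial vector problem}. One must also recover a group element from a noisy codeword without searching through the group.

Both difficulties have been overcome for real reflection groups. Mittelholzer and Lahtonen~\cite{ML} found the optimal initial vectors, and Peterson, Nation, and Fossorier~\cite{PNF} decoded along chains of parabolic subgroups. Kim, Nation, and Shepler~\cite{KNS} took up Peterson's question of which other groups are suited to coding. They determined when a greedy subgroup decoder is correct, and proved that it succeeds for wreath products such as the complex reflection groups $G(r,1,n)$. They found no such scheme for the groups $G_{16}$, $G_{25}$, $G_{26}$, and called for other methods. The descent algorithms of Kim and Walker, described in~\cite[Appendix I]{KNS}, apply more widely, but come with no polynomial bound for general groups.

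In this paper we treat all finite groups. Let $G$ be a nontrivial finite subgroup of $O(n)$; complex and quaternionic isometry groups are included by restricting scalars. Using the operator norm, set
\[
\kappa(G)=\min_{g\neq I}\|g-I\|
\qquad\text{and}\qquad
\Delta(n,\kappa)=\min\{n^{-3/2},\ \kappa\, n^{-1/2}\}.
\]
A parameter like $\kappa$ is needed because no full orbit on the unit sphere has minimum distance above $\kappa(G)$. We call a decoder \emph{efficient} if it uses $(n+\log|G|)^{O(1)}$ bit operations and a table of $(n+\log |G|)^{O(1)}$ bits prepared in advance from $G$. The implied constants are absolute.

\vspace{1ex}

{\bf Theorem A.}
{\em There is an absolute constant $c>0$ such that every nontrivial finite group $G\le O(n)$ has a unit initial vector $x_0$ and an efficient decoder that returns $g$ from any received vector $r$ with
\[
\|r-gx_0\|\le c\,\Delta(n,\kappa(G)).
\]
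In particular, $x_0$ has full orbit, with minimum distance above $2c\,\Delta(n,\kappa(G))$.}

\vspace{1ex}

{\bf Theorem B.}
{\em {\rm (1)} There is an absolute constant $C$ such that, for all $n\ge2$ and $0<\kappa\le1$, some nontrivial finite $G\le O(n)$ with $\kappa(G)\ge\kappa$ satisfies $\min_{g\ne I}\|gx-x\|\le C\Delta(n,\kappa)$ for every unit vector $x$.

{\rm (2)} Suppose every finite $G\le O(n)$ had an initial vector of full orbit, with rational coordinates of polynomial length, for which a nearest codeword could always be found in polynomial time from a table of polynomial size. Then $\mathrm{NP}\subseteq\mathrm{P/poly}$.}

\vspace{2ex}

The code built on $G(r,1,n)$ in~\cite{KNS} has minimum distance of order $\min\{n^{-3/2},r^{-1}n^{-1/2}\}$, and $\kappa$ has order $1/r$ for that group. Theorem~A therefore answers Peterson's question for decoding within a guaranteed radius: up to a constant, \emph{every} finite group corrects as much noise as this model family, and does so in polynomial time. Theorem~B shows that one can ask neither for a larger radius nor for nearest-codeword decoding in this generality. We know of no earlier bound for arbitrary groups that is polynomial in $\kappa$ and $1/n$, even for the minimum distance. A random initial vector and a union bound over $G$ give only about $\kappa/(|G|\sqrt n)$.

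Our decoder writes $g$ as a product of coset leaders, as in~\cite{KNS}, but it is not greedy. It finds the leaders from polynomially many quadratic measurements $\la r,Qr\ra$. After fixing conventions in Section~\ref{description}, we show how to correct angles in Section~\ref{angles} and how to use quadratic measurements in Section~\ref{quadratic}. We describe primitive groups in Section~\ref{structure} and decode them in Section~\ref{primitive}. Theorems~A and~B are proved in Sections~\ref{arbitrary} and~\ref{limits}.

Several ingredients are borrowed. The analysis of primitive groups by their generalized Fitting subgroups follows Collins~\cite{Col} and Green~\cite{Gr}, and it depends on the classification of finite simple groups. Restricting a classical group to a Heisenberg subgroup is the device of Landazuri and Seitz~\cite{LaS}. Small permutation representations were used to compute in finite matrix groups by Beals and Babai~\cite{BB,Be}; their input is a whole matrix, whereas ours is one noisy vector.

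\section{Description of the decoding problem}\label{description}

\subsection{Conventions}
The codeword for $g$ is $gx_0$; using $g^{-1}x_0$, as in~\cite{KNS}, makes no difference. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. We write $\|Q\|_2$ for the Hilbert--Schmidt norm of an operator, and groups act on operators by conjugation. An algorithm on a space of dimension $d$ is \emph{fast} if it uses at most $Cd^C$ stored real numbers and operations on real numbers. We pass to bit operations in Section~\ref{precision}.

\subsection{Coset leaders}
We use the standard procedure of Sims~\cite{Sims}, called \emph{sifting}. Suppose a finite matrix group $K$ acts on an ordered set of $N$ points. The pointwise stabilizers of the initial segments form a subgroup sequence with indices at most $N$. Store coset leaders for consecutive terms, at most $N^2$ in all. Given a permutation of the points, the image of the first point determines the first leader; divide by that leader and continue. In polynomially many steps we either find an element of $K$ inducing the permutation or learn that there is none.

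\subsection{Gaussian vectors}
Call a real Gaussian vector $x$ \emph{balanced} if it has mean zero and its covariance $\rho$ satisfies $\frac12I\le\rho\le2I$. For such $x$ and any complex matrix $Q$, the Hanson--Wright inequality~\cite{RV} gives
\begin{equation}\label{HW}
\Pr\big(|\la x,Qx\ra-\tr(\rho Q)|>t\big)
\le4\exp\big(-c\min\{t^2/\|Q\|_2^2,\ t/\|Q\|\}\big).
\end{equation}

\section{Decoding angles}\label{angles}

The last stage of our decoder reads a list of angles and corrects them jointly. We begin with a version of the lattice decoding method of~\cite{AR,LLM,DRS}, adapted to a hypothesis in the maximum norm.

\begin{lemma}\label{lattice}
Let $\Lambda\subset\R^t$ be a lattice of rank $t$ whose nonzero vectors satisfy $\|v\|_\infty\ge\lambda$. A fast algorithm recovers $v\in\Lambda$ from any $\phi$ with $\|\phi-v\|\le c\lambda$.
\end{lemma}

\begin{proof}
Scale so that $\lambda=1$. Fix a smooth, even, positive definite function $\psi$ supported in $[-\frac12,\frac12]$ with $\psi(0)=1$, and put $f(x)=\prod_i\psi(x_i)$. By Poisson summation,
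\[
\sum_{v\in\Lambda}f(x+v)=\sum_{w\in\Lambda^*}p_we^{2\pi i\la w,x\ra},\qquad p_w\ge0,
\]
with rapidly decreasing $p_w$. The left side equals $f(x)$ near $0$. So $p$ is a probability distribution on the dual lattice, with the same moments as $t$ independent variables of density $\widehat\psi$. Thus $\EE\la w,\xi\ra^2=\sigma^2$ and $\EE\la w,\xi\ra^4\le C$ for every unit vector $\xi$, where $\sigma>0$ is absolute.

Replace $w$ by $0$ whenever $\|w\|>R=C\sqrt t$. By the Markov and Cauchy--Schwarz inequalities, this lowers $\EE\la w,\xi\ra^2$ by at most $\sigma^2/4$. By Carath\'eodory's theorem, we may then pass to a distribution on at most $t^4+t^2+1$ of these vectors without changing the second or fourth moments. Store this distribution, and iterate
\[
\phi\ \longmapsto\ \phi-(2\pi\sigma^2)^{-1}\,\EE\big[w\sin2\pi\la w,\phi\ra\big].
\]
If $\phi=v+e$, the sine depends only on $e$. From $|\sin a-a|\le|a|^3/6$ and H\"older's inequality, the new error has length at most $\|e\|/4+C\|e\|^3\le\|e\|/2$. After $O(\log 2t)$ steps it is below $1/(4R)$. Rounding $\la w,\phi\ra$ now gives the integer $\la w,v\ra$ for each stored $w$. These vectors span $\R^t$, so we can solve for $v$.
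\end{proof}

Dihedral groups reflect angles as well as translating them. The next lemma reduces this case to the previous one.

\begin{lemma}\label{crystal}
Let $\Gamma$ be a group of maps $\theta\mapsto s\theta+\tau$ of\/ $\R^t$, where each $s$ is diagonal with entries $\pm1$. Suppose its translations form a lattice $\Lambda$ as in Lemma~\ref{lattice}. There is a point $\theta_0$, vanishing in each coordinate that no $s$ negates, such that a fast algorithm recovers $\gamma\in\Gamma$ from any $\phi$ with $\|\phi-\gamma\theta_0\|\le c\lambda$.
\end{lemma}

\begin{proof}
Let $B$ be the group of linear parts; it preserves $\Lambda$. The \emph{support} of an element of $\Gamma$ is the set of coordinates that its linear part negates. Choose a maximal family of elements with nonempty, pairwise disjoint supports. By maximality, each $s\in B$ is determined by its entries on the union of these supports. Set $\theta_0=0$ outside that union.

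Let $\gamma_1$ be a member of the family, with linear part $s_1$ and support $\Omega$. It acts on $\R^\Omega$ as the reflection through some point $p$. Let $\Lambda'$ be one half of the projection of $\Lambda$ to $\R^\Omega$. Since $v-s_1v$ is twice the projection of $v$, we have $\Lambda'\subseteq\frac14\Lambda$. So $\Lambda'$ is a $B$-invariant lattice of full rank in $\R^\Omega$, with minimum at least $\lambda/4$ in the maximum norm. For any $\gamma\in\Gamma$, the commutator $\gamma\gamma_1\gamma^{-1}\gamma_1^{-1}$ lies in $\Lambda$ and translates $\R^\Omega$ by $2(\gamma p-p)$. Hence $\gamma p-p\in\Lambda'$.

The elementary abelian $2$-group $B$ is diagonalizable on $\Lambda'/3\Lambda'$. For $i\in\Omega$, the character $s\mapsto s_{ii}$ occurs there. Indeed, $\sum_{s}s_{ii}s$ maps $\Lambda'$ to a nonzero lattice of eigenvectors for that character, and a primitive vector of $\Lambda'$ in their span is nonzero modulo $3$. Choose $w\in\Lambda'$ with a nonzero component in every eigenspace of $\Lambda'/3\Lambda'$, and set $\theta_0=p+w/3$ on $\Omega$.

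If $\gamma$ has linear part $s$, then on $\Omega$ we have
\[
\gamma\theta_0-p=(\gamma p-p)+\tfrac13sw\in\tfrac13\Lambda'.
\]
Lemma~\ref{lattice} recovers this vector. That gives $sw$ modulo $3\Lambda'$, and hence $s_{ii}$ for all $i\in\Omega$. Repeating for each support, we find $s$. Linear algebra over $\mathbb F_2$ yields some $\gamma'\in\Gamma$ with linear part $s$, as a product of at most $t$ stored elements. Finally, Lemma~\ref{lattice} applied to $\gamma'^{-1}\phi-\theta_0$ gives the translation $\gamma'^{-1}\gamma$.
\end{proof}

\section{Decoding with quadratic measurements}\label{quadratic}

\subsection{Sorting}
Slepian sorts coordinates; we sort the values of quadratic forms. The forms need only be distinct, and may be arbitrarily close together.

\begin{lemma}\label{sorting}
Let $\Psi$ be a finite set of symmetric operators, $x$ a balanced Gaussian vector, and $\eps>0$. With probability at least $1-C|\Psi|^2\eps$,
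\[
|\la y,(Q-Q')y\ra|>\eps^2\|Q-Q'\|
\]
for all distinct $Q,Q'\in\Psi$ and all $y$ within $\eps$ of $x$. In that event, if an isometry $h$ permutes $\Psi$, the permutation can be found from any $y$ within $\eps$ of $hx$ by sorting the numbers $\la y,Qy\ra$.
\end{lemma}

\begin{proof}
It suffices to treat one form $f(y)=\la y,Ay\ra$ with $A$ symmetric and $\|A\|=1$. A change of variables, which multiplies $\eps$ by $\sqrt2$, makes $x$ standard. If $|f(y)|\le\eps^2$ for some $y$ within $\eps$ of $x$, then $|f(x)|\le2\eps\|Ax\|+2\eps^2$. We have $\|Ax\|\le\eps$ with probability at most $\eps$, and otherwise $|f(x)|\le2\eps\|\nabla f(x)\|$.

Let $x'$ be an independent standard Gaussian vector. Given $x$, the inequality $|\la\nabla f(x),x'\ra|\ge\frac12\|\nabla f(x)\|$ holds with probability at least $\frac12$. Kane's anticoncentration lemma~\cite[Lemma 9]{Ka} states, for a nonzero quadratic polynomial $f$, that $|f(x)|\le\eta|\la\nabla f(x),x'\ra|$ has probability $O(\eta)$. Taking $\eta=4\eps$ proves the first claim.

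The order of the values $\la y,Qy\ra$ is then constant on the ball about $x$. The second claim follows from $\la y,hQh^{-1}y\ra=\la h^{-1}y,Qh^{-1}y\ra$.
\end{proof}

\subsection{Heisenberg groups}
Sorting will serve for about $\sqrt d$ forms in dimension $d$. Some groups need far more, and for these we bias the initial vector so that a few measurements stand out.

Let $U\le O(W)$ be finite, and let $Y$ be a central subgroup containing $[U,U]$. Let $\chi$ be a character of $Y$ whose eigenspace in $W\otimes\C$ has dimension $D\ge1$, and let $P$ be the orthogonal projection onto that eigenspace. Call $\chi$ \emph{nondegenerate} if each $u\in U-Y$ has $\chi([u,v])\ne1$ for some $v\in U$. In that case, conjugating by $v$ shows that
\begin{equation}\label{trace}
\tr(Pu)=0\qquad\text{for all }u\in U-Y.
\end{equation}
The operators $Pu$ from different cosets of $Y$ are then orthogonal, so $|U/Y|\le D^2$.

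\begin{lemma}\label{heisenberg}
Suppose $\chi$ is nondegenerate. There is a balanced Gaussian vector $x$ in $W$ with the following property, with probability at least $0.9$. If $k\in O(W)$ normalizes $U$ and centralizes $Y$, then from any $y$ within $1$ of $kx$ a fast algorithm computes a list of maps $U/Y\to U/Y$ that includes the one induced by $k$.
\end{lemma}

\begin{proof}
If $D$ is bounded, list all maps. Assume that $D$ is large. We first find $u_1,\dots,u_b\in U$ that irredundantly generate a subgroup of index at most $4$ in $U/Y$, together with real symmetric operators $R_j$ of norm at most $2$ such that
\begin{equation}\label{planted}
|\tr(R_jPu)|=\begin{cases}D&\text{if }u\in u_jY\cup u_j^{-1}Y,\\0&\text{otherwise.}\end{cases}
\end{equation}

If $\chi$ is not real, take any irredundant generators of $U/Y$. Let $B_j=P(u_j+u_j^{-1})$ when $u_j^2\notin Y$. Otherwise let $B_j$ be a Hermitian multiple of $Pu_j$ of norm one. Put $R_j=B_j+\overline{B_j}$. Since $\overline PP=0$, equation~\eqref{trace} gives~\eqref{planted}.

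If $\chi$ is real, nondegeneracy makes $U/Y$ a vector space over $\mathbb F_2$, on which $u\mapsto\chi(u^2)$ is a quadratic form. Every quadratic form in three variables over $\mathbb F_2$ has a nonzero singular vector. So the elements with $\chi(u^2)=1$ span a subspace of codimension at most $2$. Choose the $u_j$ among them to form a basis of it, and put $R_j=Pu_j$.

Note that $b\le2\log_2D$. Give $x$ the covariance
\[
\rho=I+\sum_{j=1}^b\frac{j}{4b^2}R_j,
\]
which is balanced. For $u\notin Y$, the number $|\tr(\rho Pu)|$ is $jD/(4b^2)$ if $u\in u_j^{\pm1}Y$, and is zero if there is no such $j$. By~\eqref{HW}, except with probability $4D^2\exp(-cD^{1/3})$, every $\la x,Pux\ra$ is within $D^{2/3}$ of its mean. In particular $\|Px\|^2\le2D$. Moving $x$ by at most $1$ then changes each measurement by at most $2\sqrt{2D}+1$. These errors are much smaller than the spacing $D/(4b^2)$.

Since $k$ commutes with $P$, the numbers $|\la y,Puy\ra|$ therefore identify each coset $ku_jk^{-1}Y$ up to inversion. This leaves at most $2^b\le D^2$ choices. Two further elements complete a generating set of $U/Y$, and their images can be chosen in at most $D^4$ ways.
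\end{proof}

\section{Structure of primitive groups}\label{structure}

A finite group $H\le O(W)$ is \emph{primitive} if it permutes no decomposition of $W$ into two or more nonzero orthogonal subspaces. A \emph{scalar group} on $W$ is either $\{\pm I\}$ or a circle $\{\cos\theta\, I+\sin\theta\,J\}$, where $J$ is orthogonal and $J^2=-I$. Throughout this section, $H$ is primitive and $d=\dim W\ge3$.

\subsection{Normal subgroups}
Each normal subgroup of $H$ has a single real isotypic component in $W$. Fix a maximal abelian normal subgroup $Z$. It acts on $W\otimes\C$ through a faithful character and its conjugate. Hence $Z$ is cyclic, and $Z=H\cap T$ for a scalar group $T$ normalized by $H$; we take $T=\{\pm I\}$ when $|Z|\le2$. The centralizer $H_0$ of $T$ in $H$ has index at most $2$.

Let $F$ be the Fitting subgroup of $H_0$. Let $L_1,\dots,L_s$ be the components of $H_0$, that is, its subnormal quasisimple subgroups, and let $E$ be their product. The groups $F,L_1,\dots,L_s$ commute with one another, and $FE$ contains its centralizer in $H_0$; see~\cite[\S31]{As}.

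By maximality, every abelian normal subgroup of $H$ inside $H_0$ lies in $Z$. Thus $Z(F)=Z(FE)=C_{H_0}(FE)=Z$. Also $[F,F]\le Z$, for otherwise the next-to-last nontrivial term of the lower central series of $F$ would be abelian but not central. So~\eqref{trace} applies to the pair $(F,Z)$: elements of $F-Z$ have trace zero, and $|F/Z|\le d^2$.

As an $E$-module, $W\otimes\C$ is a sum of copies of one irreducible module $X_1\otimes\dots\otimes X_s$ and its conjugate, where $X_j$ is faithful for $L_j$. Put $d_j=\dim X_j$. Then
\begin{equation}\label{product}
d_j\ge2,\qquad d_1\cdots d_s\le d,\qquad s\le\log_2d,
\end{equation}
and $H$ permutes the components preserving the numbers $d_j$.

\subsection{Components}
Recall that an automorphism of a quasisimple group $L$ is determined by its action on $L/Z(L)$. The next lemma collects known facts about simple groups.

\begin{lemma}\label{types}
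Fix a sufficiently large absolute constant $m_0$. Let $L$ be quasisimple, with a faithful irreducible complex module $X$ of dimension $e$. Then $L$ has one of the following types.
\begin{enumerate}
\item[(a)] $|\Aut L|\le e^C$.
\item[(b)] $L/Z(L)\cong\Alt_m$ with $m_0\le m\le e+1$, and $|Z(L)|\le2$. If $e<m^{10}$, then $L=\Alt_m$, the module $X$ is real, and its restriction to $\Alt_{m-1}$ has between $2$ and $12$ isotypic components, all real. Either $X$ is the standard module of dimension $m-1$, or $e\ge m^2/3$.
\item[(c)] $|\Aut L|\le\exp(C\log^2e)$. There are a nonabelian subgroup $U\le L$ meeting $Z(L)$ trivially, and a subgroup $M$ of index at most $e^C$ in $\Aut L$ that preserves $U$ and fixes $Z(U)$ pointwise. For each $u\in U-Z(U)$, the commutators $[u,v]$ with $v\in U$ are exactly the elements of $Z(U)$. The kernel of $M$ on $U/Z(U)$ has order at most $e^C$.
\end{enumerate}
\end{lemma}

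\begin{proof}
Put $S=L/Z(L)$. Sporadic groups and alternating groups of degree below $m_0$ have type (a).

Let $S=\Alt_m$ with $m\ge m_0$. Its Schur multiplier has order $2$, and faithful modules for the double cover have dimension exponential in $m$; see~\cite[Ch.~5]{KL}. An irreducible $\Sym_m$-module of dimension at most $m^{11}$ is labeled by a partition whose first row or column has length at least $m-11$. Its dimension is $1$, $m-1$, or at least $m(m-3)/2$; see~\cite{Ra,Ja}. These facts and the branching rule give (b).

Let $S$ have Lie type, of untwisted rank $k$ over $\mathbb F_q$. Then $|\Aut S|\le q^{Ck^2}$, and $e\ge q^{ck}$ by~\cite{LaS}. So (a) holds if $k$ is bounded. For large $k$, the group $S$ is classical, $|\operatorname{Out}S|\le q^C$, and $|Z(L)|$ is prime to $q$; see~\cite[Ch.~5]{KL}. If $S$ is symplectic and $q$ is even, work inside its orthogonal subgroup $\Omega^+$, which has index at most $q^{Ck}$.

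Take the parabolic subgroup normalizing a long root subgroup. It stabilizes an incident point and hyperplane in the linear case, an isotropic point in the unitary and symplectic cases, and a totally singular $2$-space in the orthogonal case. Its index and the order of its unipotent radical $U$ are at most $q^{Ck}$. The center $Z(U)$ has order $q$, and commutation is a nondegenerate $\mathbb F_q$-bilinear form on $U/Z(U)$ with values in $Z(U)$. The Levi factor acts on $U/Z(U)$ with kernel of order at most $q^C$. See~\cite[\S4]{CKS} and~\cite[\S4.1]{KL}. Let $M$ be the centralizer of $Z(U)$ in the parabolic, regarded as a group of inner automorphisms of $L$. The preimage of $U$ in $L$ is the direct product of $Z(L)$ with a unique copy of $U$. This copy satisfies (c).
\end{proof}

We assign types as in this proof, so conjugate components of $H$ have the same type. The following set lets us sift in $H/Z$.

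\begin{lemma}\label{classes}
There is an $H$-invariant set $\Sigma$ of at most $d^C$ operators, all commuting with $T$, whose centralizer in $H$ is $Z$.
\end{lemma}

\begin{proof}
If $T$ is a circle, include $\pm J$; their centralizer is $H_0$. Next include the $H$-conjugacy classes of at most $2\log_2d$ elements generating $F$ modulo $Z$. If $uZ$ has order $f\le d^2$, all $H_0$-conjugates of $u$ have the same $f$-th power. At most $f$ of them lie in each coset of the cyclic group $Z$, so there are at most $d^4$ of them.

Finally, include the $H$-class of one noncentral element of each $L_j$. Take any such element in type (a), a lift of a $5$-cycle in type (b), and an element of $Z(U)$ in type (c). These classes have size at most $d^C$, and each generates a group containing $L_j$. An element of $H$ centralizing $\Sigma$ therefore lies in $C_{H_0}(FE)=Z$.
\end{proof}

\subsection{Distance from the scalars}
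We also need to know that elements outside $Z$ are far from $T$. Guralnick and Tiep~\cite{GT} study this distance in depth, but a crude estimate suffices here.

\begin{lemma}\label{far}
Let $h\in H-Z$ and $z\in T$. Suppose $\ell\ge1$ bounds $\log|L_j/Z(L_j)|$ for each component that $h$ does not centralize. Then $\|h-z\|_2\ge c\sqrt d/\ell$.
\end{lemma}

\begin{proof}
Put $\eta=\|h-z\|_2$. If $h\notin H_0$, then $z^{-1}h$ anticommutes with $J$, so it has trace zero and $\eta^2=2d$. Assume $h\in H_0$, and note that $\|[h,u]-I\|_2\le2\eta$ for all $u\in H_0$.

Suppose $h$ centralizes $E$. Then it does not centralize $F$. Either some $[h,u]$ with $u\in F$ lies outside $Z$, or these commutators form a nontrivial subgroup of $Z$. In both cases one of them has trace at most zero, so $2\eta\ge\sqrt{2d}$.

Suppose instead that $h$ does not centralize $L=L_j$. Whether or not $h$ normalizes $L$, some $[h,u]\in E$ with $u\in L$ acts nontrivially on $L$. A second commutator gives a noncentral $v\in L$ with $\|v-I\|_2\le4\eta$. By Liebeck and Shalev~\cite{LiS}, every element of a nonabelian finite simple group $S$ is a product of at most $C\log|S|$ conjugates of any given nonidentity element. Hence each element of $L$ is within $C\ell\eta$ of $Z(L)$.

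By character orthogonality, some $u\in L$ has trace of modulus at most $1$ on $X_j$. For every $z'\in Z(L)$ we then have $|\tr(z'^{-1}u)|\le d/2$ on $W$, and so $\|u-z'\|_2^2\ge d$. Thus $C\ell\eta\ge\sqrt d$.
\end{proof}

\section{Decoding with primitive groups}\label{primitive}

We now decode a primitive group up to scalars. Dimension two must be left out, since a single vector cannot distinguish a reflection of the plane from a rotation.

\begin{proposition}\label{main}
There is an absolute constant $c_1>0$ with the following property. For every finite primitive $H\le O(W)$ with $d=\dim W\ne2$, there are
\begin{itemize}
\item a scalar group $T$ normalized by $H$,
\item an $H$-invariant set $\Sigma$ of at most $Cd^C$ operators commuting with $T$, whose centralizer in $H$ is $H\cap T$, and
\item a unit vector $u$,
\end{itemize}
such that for $h\in H$, a fast algorithm computes a matrix in $hT$ from any $y$ with $\|y-hu\|\le c_1d^{-3/2}$.
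\end{proposition}

The case $d=1$ is trivial. We divide the rest of the proof into three cases and use induction on $d$ in the second. In the first and third, $T$ and $\Sigma$ are those of Section~\ref{structure}.

\subsection{Bounded dimension}
Suppose $3\le d\le d_0$, where $d_0$ is an absolute constant. Then $|H/Z|$ is bounded by Lemma~\ref{classes}, and $H-Z$ is a bounded distance away from $T$ by Lemma~\ref{far}.

Let $h$ be any isometry that normalizes $T$ and lies outside it. The algebraic set $\{x:hx\in Tx\}$ is proper. For a circle $T$, this holds because a linear or antilinear isometry preserving all complex lines in $\C^{d/2}$ is a scalar when $d\ge4$. So for a random unit vector $x$, the probability that $\dist(hx,Tx)\le\eps$ decreases to zero with $\eps$. This probability is upper semicontinuous in $h$, so the convergence is uniform on compact sets of such $h$. All scalar circles in a given dimension are conjugate. Hence some unit vector $u$ has $\dist(hu,Tu)\ge c$ for all $h\in H-Z$. We decode by trying each coset of $Z$.

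\subsection{A large standard module}
Suppose some component is $\Alt_m$, of type (b), with its standard module and with $m-1>\sqrt d$. By~\eqref{product} it is unique, and so it is normal in $H$. We may identify $W$ with
\[
X\otimes W'=\Big\{(x_1,\dots,x_m)\in W'^{\,m}:\sum x_i=0\Big\},
\]
where $X$ is the real standard module and $k=\dim W'<\sqrt d$. Since $\Aut\Alt_m=\Sym_m$, each $h\in H$ is uniquely $\sigma\otimes h'$ with $\sigma\in\Sym_m$ and $h'\in O(W')$. The elements $h'$ form a finite primitive group.

If $k\ne2$, take $T'$, $\Sigma'$, and $u'$ for this group by induction, and put $u''=u'$. If $k=2$, take $T'=SO(2)$, $\Sigma'=\{\pm J\}$, and an orthonormal basis $u',u''$. Let $T=I\otimes T'$. Let $\Sigma$ consist of $I\otimes\Sigma'$ and the operators $\tau\otimes I$ for transpositions $\tau$. These have the required properties.

Let $x$ have first three entries $5mu''$, $6mu''$, $-11mu''$. Its other entries are $u'$ times the $m-4$ numbers $-2,8,-12,16,\dots$, followed by $u'$ times the negative of their sum. That last coefficient is congruent to $2$ modulo $4$, with absolute value between $4$ and $4m$. So $x\in W$, the lengths of its entries differ by at least $2$, and $\|x\|\le11m^{3/2}$.

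Suppose $y$ is within $\eta=\min\{\frac12,c_1mk^{-3/2}\}$ of $hx$. Sorting the lengths of its entries gives $\sigma$. Both $u'$ and $u''$ occur in $x$ with a coefficient of absolute value at least $m$, so we obtain $h'u'$ and $h'u''$ to within $\eta/m$. This gives an element of $h'T'$: by induction if $k\ne2$, and from the orientation of the pair if $k=2$. For $u=x/\|x\|$, the decoding radius is at least
\[
\eta/(11m^{3/2})\ \ge\ c_1\big((m-1)k\big)^{-3/2}=c_1d^{-3/2},
\]
provided $c_1\le1/44$ and $m_0\ge14$. Thus $c_1$ does not deteriorate in the induction. As $k<\sqrt d$, the cost and the size of $\Sigma$ remain polynomial.

\subsection{The remaining groups}
Now suppose that $d$ is large and that every standard component of type (b) has $d_j\le\sqrt d$. The plan is to decode the alternating components by sorting, to list candidates for the rest using Lemma~\ref{heisenberg}, and to choose the nearest candidate.

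\subsubsection*{The forms to be sorted}
We define an $H$-invariant set $\Psi$ of symmetric operators. Consider first a component $L_j$ of type (b) and degree $m$.

If $d_j\ge m^{10}$, include $v+v^{-1}$ for each $v\in L_j$ of order $5$ lying over a $5$-cycle. Such a $v$ is conjugate to $v^2$, so all primitive fifth roots of unity are eigenvalues, and $v+v^{-1}$ is not scalar on $X_j$. If $d_j<m^{10}$, include the projections of $W$ onto its isotypic components for each of the $m$ point stabilizers $\Alt_{m-1}$. In both cases the operators lie in the span of $L_j$ and are not scalar on $X_j$. So $L_j$ is the only component with which they fail to commute.

By Lemma~\ref{types}, $L_j$ contributes at most $C\min\{d_j,\sqrt d\}$ operators. By~\eqref{product}, at most two components have $d_j>d^{1/3}$. The total is therefore at most $C\sqrt d$.

Call a component of type (a) or (c) \emph{tiny} if $d_j\le\log d$. Its center has order at most $d_j$, as one sees by taking determinants, so its order is at most $\exp(C(\log\log d)^2)$. For distinct tiny components $L_i$ and $L_j$, include
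\[
(v-v^{-1})(w-w^{-1})
\]
for all noncentral $v\in L_i$ and $w\in L_j$ of odd order. These operators are symmetric. The map $\zeta\mapsto\zeta-\zeta^{-1}$ is injective on roots of unity of odd order, so the two factors are not scalar on $X_i$ and $X_j$. Hence $L_i$ and $L_j$ are exactly the components with which the product fails to commute. There are fewer than $\sqrt d$ such products, so $|\Psi|\le C\sqrt d$.

\subsubsection*{A subgroup sequence}
Let $K$ be the kernel of $H$ on $\Psi$. It preserves each pair of tiny components and normalizes each component of type (b). Its image in the automorphism group of the latter is normalized by $\Alt_m$. That image cannot contain $\Alt_m$, which moves the corresponding operators in $\Psi$. So $K$ centralizes all components of type (b).

Modulo $Z$, an element of $K\cap H_0$ is determined by its action on $F$ and on the components of types (a) and (c). Lemma~\ref{types}, the bounds~\eqref{product}, and the count of conjugates in the proof of Lemma~\ref{classes} give
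\begin{equation}\label{order}
|K/Z|\le\exp(C\log^2d).
\end{equation}

For each component of type (c), fix $U_j$ and $M_j$ as in Lemma~\ref{types}. Let $K_1$ consist of the elements of $K\cap H_0$ that normalize every component, centralize those of type (a), and act through $M_j$ on those of type (c). The group $K$ permutes the tiny components in at most two ways. There are at most $\log d/\log\log d$ other components of types (a) and (c), and these admit at most $d$ permutations. Hence
\[
[K:K_1]\le4d\prod_jd_j^C\le d^C.
\]

Put $U=F\prod U_j$ and $Y=Z\prod Z(U_j)$, with products over the components of type (c). Then $Y$ is central in $U$ and contains $[U,U]$. The group $K_1$ normalizes $U$ and centralizes $Y$. Taking a tensor product of eigenvectors in the modules $X_j$, we find a character $\chi$ of $Y$ in $W\otimes\C$ that is faithful on $Z$ and nontrivial on each $Z(U_j)$. It is nondegenerate, because $Z(F)=Z$ and because commutators with any noncentral element of $U_j$ fill $Z(U_j)$.

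Let $K_2$ be the kernel of $K_1$ on $U/Y$. It acts trivially on $Z$, on $F/Z$, and on each $U_j/Z(U_j)$. Its action on $F$ is given by a homomorphism from $F/Z$ to the cyclic group $Z$, and there are at most $d^2$ of these. With Lemma~\ref{types}(c), this gives $|K_2/Z|\le d^C$.

\subsubsection*{The initial vector}
Let $x$ be the balanced Gaussian vector that Lemma~\ref{heisenberg} provides for $(U,Y,\chi)$. With probability at least $0.9$, we have $\|x\|\le C\sqrt d$. With probability at least $0.9$, the conclusion of Lemma~\ref{sorting} holds for $\Psi$ with $\eps=c/d$. We claim that, with probability at least $0.8$,
\begin{equation}\label{separated}
\dist(kx,Tx)>2\qquad\text{for all }k\in K-Z.
\end{equation}
Lemma~\ref{far} applies to $k$ with $\ell=C\log^2d$. So for $z\in T$, the operator $Q=(k-z)^{\mathsf T}(k-z)$ has $\tr Q\ge cd/\log^4d$, while $\|Q\|\le4$ and $\|Q\|_2^2\le4\tr Q$. By~\eqref{HW},
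\[
\|kx-zx\|^2\ge cd/\log^4d
\]
except with probability $4\exp(-cd/\log^4d)$. Take a union bound over representatives $k$ of the nontrivial cosets in $K/Z$, using~\eqref{order}, and over a $(\pi/d)$-net of at most $d$ points in $T$. Together with $\|x\|\le C\sqrt d$, this proves the claim.

Fix $x$ satisfying all three conditions and the conclusion of Lemma~\ref{heisenberg}.

\subsubsection*{The algorithm}
Suppose $\|y-hx\|\le\eps$. Sorting gives the permutation of $\Psi$ induced by $h$, and sifting gives some $h_1\in hK$.

For each coset leader $k_0$ of $K$ over $K_1$, apply Lemma~\ref{heisenberg} to $k_0^{-1}h_1^{-1}y$, abandoning the attempt if it exceeds its time bound. Sift each listed map in $K_1$, acting on $U/Y$. For each element $k_1$ so obtained, record $h_1k_0k_1k_2$ for all coset leaders $k_2$ of $K_2$ over $Z$.

This produces at most $d^C$ elements of $hK$. One choice of $k_0$ has $k_0^{-1}h_1^{-1}h\in K_1$, so some recorded element lies in $hZ$. Return a recorded $h'$ that minimizes $\dist(y,h'Tx)$. This distance is at most $\eps$ for $h'\in hZ$, and by~\eqref{separated} it exceeds $2-\eps$ for all other $h'\in hK$. So the output lies in $hT$. For $u=x/\|x\|$, the decoding radius is $\eps/\|x\|\ge cd^{-3/2}$. This proves Proposition~\ref{main}. \qed

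\section{Decoding with arbitrary groups}\label{arbitrary}

We now prove Theorem~A. Write $\kappa=\kappa(G)$.

\subsection{Blocks and the initial vector}
Choose an orthogonal decomposition $\R^n=V_1\oplus\dots\oplus V_t$ into nonzero \emph{blocks} permuted by $G$, with $t$ as large as possible. Put $n_i=\dim V_i$. In each orbit of blocks, fix one block $W$ and elements $f_i\in G$ carrying it to the blocks $V_i$ of that orbit. The stabilizer of $W$ induces a group $H\le O(W)$, which is primitive because $t$ is maximal.

If $\dim W\ne2$, apply Proposition~\ref{main} to $H$ and transport its data by $f_i$, obtaining $T_i$, $\Sigma_i$, and $u_i$ on $V_i$. If $\dim W=2$, put $T_i=O(V_i)$ and $\Sigma_i=\emptyset$; we choose $u_i$ below. Extend the operators in $\Sigma_i$ by zero, and let $\Sigma$ consist of all of them together with the projections onto the blocks. Then $\Sigma$ is $G$-invariant, has at most $Cn^C$ elements, and commutes with $T=\prod T_i$. Its centralizer in $G$ is $N=G\cap T$.

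Give each block an angular coordinate in $\R/\Z$. When $n_i\ne2$, this is the coordinate on the orbit $T_iu_i$ with $u_i$ at angle $0$; only $0$ and $\frac12$ occur if $T_i=\{\pm I\}$. When $n_i=2$, it is the usual angle, measured from a reflection axis of the block stabilizer if there is one. The group $N$ acts faithfully on $(\R/\Z)^t$ by maps $\theta\mapsto s\theta+\tau$, and only blocks of dimension two have their angles negated.

Let $\Gamma$ be the group of all lifts of these maps to $\R^t$. Its translations form a lattice $\Lambda$ between $\Z^t$ and $|G|^{-1}\Z^t$. A vector $v\in\Lambda-\Z^t$ comes from a nonidentity element of $G$ within $2\pi\|v\|_\infty$ of $I$. So Lemma~\ref{crystal} applies with $\lambda=\kappa/2\pi$ and supplies a point $\theta_0$. For $n_i=2$, let $u_i$ be the unit vector whose angle is the $i$-th coordinate of $\theta_0$. The other coordinates of $\theta_0$ vanish, as they should.

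For a large absolute constant $C_1$, set
\[
x=\sum_{i=1}^t\nu_iu_i,\qquad\nu_i=C_1\big(n_i^{3/2}+\kappa^{-1}\big)+3i.
\]
Then $\|x\|^2\le C(n^3+n\kappa^{-2})$, that is, $1/\|x\|\ge c\Delta(n,\kappa)$. Take $x_0=x/\|x\|$. After rescaling, it remains to recover $g$ from any $r$ with $\|r-gx\|\le1$.

\subsection{The algorithm}
Write $r_i$ for the component of $r$ in $V_i$, and define $\pi$ by $gV_i=V_{\pi(i)}$.

\emph{Step 1.} Within each orbit of blocks, the numbers $\nu_i$ differ by at least $3$. Sorting the lengths $\|r_i\|$ therefore gives $\pi$.

\emph{Step 2.} Let $h_i\in H$ be the restriction of $f_{\pi(i)}^{-1}gf_i$ to $W$. If $n_i\ne2$, then $f_{\pi(i)}^{-1}r_{\pi(i)}/\nu_i$ is within $1/\nu_i\le c_1n_i^{-3/2}$ of $h_iu$. Proposition~\ref{main} returns a matrix $\tilde h_i$ that agrees with $h_i$ up to the scalar group. If $n_i=2$, put $\tilde h_i=I$. The matrix $\tilde g$ acting on $V_i$ as $f_{\pi(i)}\tilde h_if_i^{-1}$ lies in $gT$.

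\emph{Step 3.} Since $T$ commutes with $\Sigma$, the matrix $\tilde g$ permutes $\Sigma$ just as $g$ does. Sifting gives $g_1\in G$ with $a=g_1^{-1}g\in N$.

\emph{Step 4.} The vector $y=g_1^{-1}r$ is within $1$ of $ax$. Let $\phi_i$ be the angle of the point of $\nu_iT_iu_i$ nearest to $y_i$. That point is within $2\|y_i-(ax)_i\|$ of $(ax)_i$, so its angle is in error by at most $\|y_i-(ax)_i\|/(2\nu_i)$. Hence some lift $\gamma\in\Gamma$ of $a$ satisfies
\[
\|\phi-\gamma\theta_0\|\le\kappa/(2C_1).
\]
For large $C_1$, Lemma~\ref{crystal} recovers $\gamma$, and with it $a$.

The output is $g=g_1a$. Here $g_1$ is a product of coset leaders for a subgroup sequence with indices at most $|\Sigma|$, and $a$ is a list of signs and rational angles. Every step is fast.

\subsection{Precision}\label{precision}
We check that polynomially many bits in $n+\log|G|$ suffice for each number. First, $\kappa\ge4/|G|$, so $\log\|x\|$ is polynomially bounded. The comparisons of lengths, measurements, and distances in Sections~\ref{quadratic}--\ref{arbitrary} all have inverse polynomial margins. For Lemma~\ref{sorting}, we achieve this by storing the normalized differences $(Q-Q')/\|Q-Q'\|$.

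In Step~3 we must recognize conjugates within each orbit of $\Sigma$. Two distinct members of an orbit are supported on different blocks, or are negatives of each other, or come from distinct transpositions or from distinct elements of a group of order at most $|G|$. In each case they are at least $1/|G|$ apart. Sifting is carried out exactly on permutations, and the associated products of orthogonal matrices are numerically stable.

The lattices used in Lemma~\ref{crystal} contain the integer vectors and have denominators dividing $12|G|$, so their linear algebra is exact arithmetic on numbers of polynomial length. The iteration in Lemma~\ref{lattice} halves the error at each step, so rounding errors do not accumulate. The decoder is therefore efficient, and Theorem~A is proved. \qed

\section{Limits on group coding}\label{limits}

Two familiar groups account for the two terms of $\Delta$.

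\begin{proof}[Proof of Theorem B(1)]
The permutation matrices have $\kappa(\Sym_n)\ge\sqrt3$. If every transposition moves a unit vector by at least $\delta$, then its coordinates differ pairwise by at least $\delta/\sqrt2$. Hence $1\ge\delta^2n(n^2-1)/24$, and $\delta\le Cn^{-3/2}$.

Next let $q$ be the largest integer with $2\sin(\pi/q)\ge\kappa$, so that $2\sin(\pi/q)\le2\kappa$. Let $G$ rotate $\lfloor n/2\rfloor$ orthogonal planes independently through multiples of $2\pi/q$. Then $\kappa(G)\ge\kappa$. A unit vector has a component of length at most $\lfloor n/2\rfloor^{-1/2}$ in one of these planes, so some generator moves it by at most $C\kappa n^{-1/2}$. One of the two groups gives the required bound.
\end{proof}

For the second part we use a group whose initial vector cannot avoid any coordinate of a hard binary code.

\begin{proof}[Proof of Theorem B(2)]
Let $B\le\{\pm1\}^n$ be a binary linear code and put $\omega=e^{2\pi i/3}$. Let $G$ consist of the diagonal matrices on $\C^n$ with entries $b_j\omega^{k_j}$, where $b\in B$ and the $k_j$ are arbitrary. A vector $x$ with full orbit has every $x_j\ne0$. Given $s\in\{\pm1\}^n$, put $r_j=s_j/\overline{x_j}$. Then
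\[
\operatorname{Re}\la r,gx\ra=\sum_js_jb_j\operatorname{Re}\omega^{k_j}.
\]
The best choice of $k_j$ contributes $1$ if $b_j=s_j$ and $\frac12$ otherwise. So a codeword nearest to $r$ yields a word of $B$ nearest to $s$ in Hamming distance. Bruck and Naor~\cite{BN} showed that this last problem is NP-hard for a fixed sequence of binary linear codes. Circuits of polynomial size for all $B$ would therefore give $\mathrm{NP}\subseteq\mathrm{P/poly}$.
\end{proof}

\section{Conclusions}

The failures of greedy subgroup decoding reported in~\cite{KNS} do not prevent efficient coding with the groups concerned. Every finite isometry group has a code that is decodable in polynomial time within radius $c\Delta(n,\kappa)$. The worst groups, up to a constant, are the symmetric groups and the products of cyclic rotation groups, which are the two ingredients of $G(r,1,n)$.

Three questions remain. Our tables have polynomial size, but we have not bounded the cost of computing them from generators. Our radius is optimal in the worst case, but a particular group may allow a radius larger by a factor of order up to $n^{3/2}$. Finally, the extremal example $\Sym_n$ is real: on $\C^n$ it admits minimum distance of order $1/n$. It would be interesting to know whether all unitary groups with $\kappa$ bounded below share this gain.

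\end{document}
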